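\documentclass[oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Vol}{\operatorname{Vol}}
\numberwithin{equation}{section}

\begin{document}

\title{What does it cost to zoom in? A short proof of the Bauer--Maor theorem on the diameter of diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A right-invariant $W^{s,p}$-metric on the diffeomorphism group of a closed $n$-manifold can have zero, finite or infinite diameter, as Bauer and Maor showed.
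We give a short proof of their theorem.
It includes the zero-diameter case, which they quote from earlier work, and it does not use the simplicity of the group.
The upper bounds come from one observation: when $(s-1)p<n$, an arbitrarily small cube can be expanded linearly to unit size at bounded cost.
The same proof gives finite diameter for spheres in the whole range $(s-1)p<n$, which Bauer and Maor conjectured and proved for $(s-1)p<1$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Right-invariant Sobolev metrics measure the cost of deforming a manifold, and are used for this purpose in hydrodynamics and shape analysis.
This paper concerns the question of whether that cost is bounded.

Let $\M$ be a closed manifold and let $\Diff(\M)$ be the identity component of its group of smooth diffeomorphisms.
A smooth path $\vp_t$ in this group has velocity $u_t=\partial_t\vp_t\circ\vp_t^{-1}$ and length $\int\|u_t\|_{W^{s,p}}\,dt$.
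The infimum of the lengths of paths between two diffeomorphisms is their distance $\dist_{s,p}$, and the supremum of all distances is $\diam_{s,p}\Diff(\M)$.
We prove:

\begin{theorem}\label{thm:main}
Let $\M$ be a closed manifold of dimension $n\ge1$, and let $s\ge0$ and $1\le p<\infty$.
\begin{enumerate}
\item If $s\le\frac np$ and $s<1$, then $\diam_{s,p}\Diff(\M)=0$. Otherwise $\diam_{s,p}\Diff(\M)>0$.
\item If $s<1+\frac np$, then $\diam_{s,p}\Diff(S^n)<\infty$.
\item If $s\ge1+\frac np$, then $\diam_{s,p}\Diff(\M)=\infty$.
\end{enumerate}
\end{theorem}

This contains the main theorem of Bauer and Maor \cite[Theorem~1.1]{BM}, where the second item is proved for $s<1+\frac1p$.
The range $1+\frac1p\le s<1+\frac np$ is left there as a conjecture, and it needs no additional argument here.
The facts about Sobolev spaces that we take from the literature are textbook ones, and are listed in Section~\ref{sec:norms}.

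\subsection{Previous results on the geodesic distance and the diameter}

Diameters were first studied for volume-preserving groups, by Shnirelman \cite{Sh} and by Eliashberg and Ratiu \cite{ER}.
For the full group, Michor and Mumford \cite{MM} discovered that the $L^2$-distance vanishes and that the $W^{1,2}$-distance does not.
After the advances in \cite{BBHM,BHP,JM1}, the first item of Theorem~\ref{thm:main} was completed by Jerrard and Maor \cite{JM2}.
They construct an open set of zero displacement energy, and conclude by a commutator estimate and the deep theorem that $\Diff(\M)$ is simple.

For the other two items we know of no proof other than that of \cite{BM}.
Its upper bound is built from an explicit computation of Gagliardo seminorms along a homotopy of the interval, an interpolation argument for radial vector fields, and a uniform fragmentation of $\Diff(S^n)$.
Its lower bound at $s=1+\frac np$ combines a map of $\Diff(\M)$ into an $L^q$-sphere with the sharp growth in $q$ of the constants in the critical Sobolev embedding.

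\subsection{Main ideas in the proofs}

In the \emph{critical and supercritical cases} we follow two particles.
The velocity is log-Lipschitz, so the double logarithm of their separation changes at a rate controlled by the norm.
Both steps are classical: see \cite{Zy,BW} for the modulus of continuity, and \cite{Fi,BN} for Osgood-type estimates on such flows.
We only observe that they settle the diameter question, and we include their proofs.

In the \emph{subcritical case} we keep an idea of \cite[Sections~3.3 and~4.3]{BM}: a diffeomorphism becomes cheap once it is conjugated by a dilation into a tiny set.
The work lies in bounding the cost of the dilation.
In \cite{BM} a small ball is expanded until it almost fills the ball in which the motion takes place.
We leave room around it instead.
When the expanding cube has size $t$, our vector field lives on the cube of size $2t$ and has norm $O(t^{n/p-s})$.
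This is integrable at $t=0$ exactly when $s<1+\frac np$, and this remark replaces Appendices~A and~B of \cite{BM}.
To pass to spheres we cut off an isotopy near one point, a standard device (compare \cite{BIP}).

In the \emph{vanishing case} the subcritical bound says that \emph{all} isotopies supported in a small cube have cheap endpoints.
So it suffices to compress the unit cube cheaply, and neither commutators nor simplicity are needed.
For the compression we adapt the scheme of Jerrard and Maor \cite{JM1,JM2}: squeeze thin tubes, sweep them with a travelling bump (as in \cite{BHP}), and undo the squeezing.
In \cite{JM2} the squeezing has two stages, whose rates are balanced against a capacity estimate.
Our expanding field is a continuous version of these stages.
Its cost is bounded independently of the squeezing factor, so no rates have to be compared.

\subsection{An open question}

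Which closed manifolds can replace $S^n$ in the second item?
Not all can.
On $\R^n/\Z^n$, $n\ge2$, lifting to $\R^n$ shows that every isotopy from $\id$ to the shear $x\mapsto x+k\sin(2\pi x_2)e_1$ has a trajectory of length at least $k$.
The diameter is therefore infinite as soon as $sp>n$.

\paragraph{The structure of this paper:}
Section~\ref{sec:norms} fixes notation, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, going from strong norms to weak ones.
Section~\ref{sec:Rn} notes what the same arguments give on $\R^n$.

\section{Right-invariant $W^{s,p}$-metrics}\label{sec:norms}

\subsection{Fractional Sobolev norms}

For $s=k+\sigma$, with $k$ an integer and $0\le\sigma<1$, the norm on $\R^n$ is
\[
\|f\|_{s,p}=\sum_{j\le k}\|D^jf\|_{L^p}+[D^kf]_{\sigma,p},
\qquad
[g]_{\sigma,p}^p=\iint\frac{|g(x)-g(y)|^p}{|x-y|^{n+\sigma p}}\,dx\,dy,
\]
where the seminorm is omitted if $\sigma=0$.
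A change of variables gives
\begin{equation}\label{eq:scaling}
\|f(\cdot/t)\|_{s,p}\le t^{n/p-s}\|f\|_{s,p},\qquad 0<t\le1.
\end{equation}
We use the following standard facts (see \cite{Le} and \cite[Section~2.7.1]{Tr1}).
\begin{itemize}
\item \emph{Sobolev embeddings.}
$W^{s,p}$ embeds in $W^{s',p}$ if $0\le s'\le s$.
It embeds in $L^\infty$ if $sp>n$ or $(s,p)=(n,1)$.
It embeds in $W^{s',q}$ if $1<p<q<\infty$, $s'\ge0$ and $s-\frac np=s'-\frac nq$.
\item \emph{Morrey's inequality.}
If $q>n$ and $B$ is the closed unit ball, then $|f(x)-f(y)|\le C\|Df\|_{L^q(B)}$ for smooth $f$ and $x,y\in B$.
\item \emph{Reflexivity.} $W^{s,p}$ is reflexive if $1<p<\infty$.
\end{itemize}

The norm on $\M$ is defined through a finite atlas and a partition of unity.
By a \emph{chart} we mean an identification of an open subset of $\M$ with all of $\R^n$, and in a chart we write $Q_r=[-r,r]^n$.
Smooth multipliers and changes of coordinates act boundedly on functions with support in a fixed compact set \cite[Sections~4.2.2 and~4.3.2]{Tr2}.
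In particular, for vector fields supported in $Q_3$, the norms on $\M$ and on $\R^n$ are equivalent.
Constants $C$ depend only on $s$, $p$, $\M$ and fixed choices such as charts and cutoff functions.

\subsection{The cost of a diffeomorphism}

An \emph{isotopy} is a smooth path that starts at $\id$.
Its length does not depend on the parametrization, so any compact time interval may be used.
We call $\ell(\vp)=\dist_{s,p}(\id,\vp)$ the \emph{cost} of $\vp$.
By right-invariance the diameter equals $\sup\ell$, and
\[
\ell(\vp^{-1})=\ell(\vp),\qquad \ell(\vp\psi)\le\ell(\vp)+\ell(\psi).
\]
Consequently
\begin{equation}\label{eq:conj}
\ell(\vp)\le2\ell(\psi)+\ell(\psi\vp\psi^{-1}).
\end{equation}
For a compact set $K\subset\M$, let $G(K)$ be the group of endpoints of isotopies that fix every point outside $K$ at all times.
Note that $\psi G(K)\psi^{-1}=G(\psi(K))$.

\section{The diameter of $\Diff(\M)$}\label{sec:proof}

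Item~3 of Theorem~\ref{thm:main} is Proposition~\ref{pn:infinite}, item~2 is Proposition~\ref{pn:sphere}, and item~1 consists of Propositions~\ref{pn:positive} and~\ref{pn:zero}.

\subsection{The critical and supercritical cases $s\ge1+n/p$}

\begin{lemma}\label{lem:loglip}
Let $s\ge1+\frac np$. For $f\in C_c^\infty(\R^n)$, $x\in\R^n$ and $0<|h|\le1$,
\[
|f(x+h)-f(x)|\le C\|f\|_{s,p}\,|h|\log(e/|h|).
\]
\end{lemma}

\begin{proof}
If $p=1$, then $\|Df\|_{L^\infty}\le C\|f\|_{s,p}$ and we are done.
If $p>1$, fix $q>\max(p,n)$.
The Sobolev embeddings give $\|f\|_{L^\infty}+[Df]_{n/q,q}\le C\|f\|_{s,p}$.
Let $A$ be the mean of $Df$ over $B$.
Morrey's inequality for $f(y)-Ay$, followed by Jensen's inequality, shows that for every unit vector $v$,
\[
|f(v)-2f(0)+f(-v)|\le C\|Df-A\|_{L^q(B)}\le C[Df]_{n/q,q}.
\]
The kernel of this seminorm is $|x-y|^{-2n}$, so the right-hand side does not change when $f$ is replaced by $y\mapsto f(x+h+|h|y)/|h|$.
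Hence
\[
|f(x+2h)-2f(x+h)+f(x)|\le C\|f\|_{s,p}\,|h|.
\]
The quotient $m(h)=|f(x+h)-f(x)|/|h|$ therefore satisfies $m(h)\le m(2h)+C\|f\|_{s,p}$.
Iterate this $k=\lceil\log_2(1/|h|)\rceil$ times, and use $m(2^kh)\le2\|f\|_{L^\infty}$.
\end{proof}

\begin{proposition}\label{pn:infinite}
If $s\ge1+\frac np$, then $\diam_{s,p}\Diff(\M)=\infty$.
\end{proposition}

\begin{proof}
Embed $\M$ in some $\R^d$ as a set of diameter at most $1$, so that vector fields become maps $u:\M\to\R^d$.
For $x\ne y$ in $\M$ we have
\[
|u(x)-u(y)|\le C\|u\|_{s,p}\,|x-y|\log(e/|x-y|).
\]
For nearby points this is Lemma~\ref{lem:loglip}, applied in finitely many charts to cutoffs of the components of $u$.
For the other pairs it follows from $\|u\|_{L^\infty}\le C\|u\|_{s,p}$.

Along an isotopy, $\rho(t)=|\vp_t(x)-\vp_t(y)|$ thus obeys $|\rho'|\le C\|u_t\|_{s,p}\,\rho\log(e/\rho)$.
Integrating, and minimizing over isotopies that end at $\vp$, we get
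\[
\log\log\frac{e}{|\vp(x)-\vp(y)|}-\log\log\frac{e}{|x-y|}\le C\ell(\vp).
\]
Fix $x\ne y$ in the cube $Q_1$ of a chart, and let $\vp$ be the time-$T$ map of a vector field that equals $z\mapsto-z$ on $Q_1$.
The left-hand side tends to infinity with $T$.
\end{proof}

\subsection{The subcritical case $s<1+n/p$}

Fix a smooth vector field $V$ with compact support in $(-2,2)^n$ such that $V(x)=x$ on $Q_1$.

\begin{lemma}\label{lem:zoom}
Let $\beta=1+\frac np-s>0$, fix a chart, and let $0<r\le1$.
\begin{enumerate}
\item For every $\delta\in(0,r)$ there is $\Psi\in\Diff(\M)$ with $\Psi(x)=\frac r\delta x$ on $Q_\delta$ and $\ell(\Psi)\le Cr^\beta$.
\item Every $\vp\in G(Q_r)$ satisfies $\ell(\vp)\le Cr^\beta$.
\end{enumerate}
The constants do not depend on $r$, $\delta$ or $\vp$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the flow of the time-dependent field $V(\cdot/t)$ from $t=\delta$ to $t=r$.
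For $v\in Q_1$ the curve $t\mapsto tv$ is a trajectory, so $\Psi(\delta v)=rv$.
By \eqref{eq:scaling},
\[
\ell(\Psi)\le C\int_0^r t^{n/p-s}\,dt\le Cr^\beta.
\]

For the second claim, take an isotopy $\vp_t$, $0\le t\le1$, that is supported in $Q_r$ and ends at $\vp$.
Let $u_t$ be its velocity and put $\lambda=\delta/r$.
The isotopy $\Psi^{-1}\vp_t\Psi$ is supported in $Q_\delta$, where it equals $\lambda\vp_t(\cdot/\lambda)$.
Its velocity is therefore $\lambda u_t(\cdot/\lambda)$, and \eqref{eq:conj} and \eqref{eq:scaling} give
\[
\ell(\vp)\le Cr^\beta+C\lambda^\beta\int_0^1\|u_t\|_{s,p}\,dt.
\]
Now let $\delta\to0$.
\end{proof}

\begin{proposition}\label{pn:sphere}
If $s<1+\frac np$, then $\diam_{s,p}\Diff(S^n)<\infty$.
\end{proposition}

\begin{proof}
Denote by $Q_r^+$ and $Q_r^-$ the cubes of the stereographic charts centered at the north pole $N$ and at the south pole.
The cubes $Q_1^\pm$ contain the two closed hemispheres, so they cover $S^n$.
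Let $\vp_t$, $0\le t\le1$, be any isotopy.

Choose a smooth path of rotations with $R_0=\id$ and $R_tN=\gamma(t):=\vp_t(N)$, for instance the solution of $\dot R=(\dot\gamma\gamma^T-\gamma\dot\gamma^T)R$.
Every rotation is $e^A$ for a skew-symmetric matrix $A$ of operator norm at most $\pi$, so $\ell(R_1)\le C$.

The isotopy $\psi_t=R_t^{-1}\vp_t$ fixes $N$.
By compactness there is $\delta\in(0,1)$ with $\psi_t(Q_\delta^+)\subset Q_{1/2}^+$ for all $t$.
Multiply the velocity of $\psi_t$ by a cutoff function that is supported in $Q_1^+$ and equals $1$ on $Q_{1/2}^+$, and let $a_t$ be the resulting flow.
Then $a_1\in G(Q_1^+)$, and $a_t=\psi_t$ on $Q_\delta^+$.

Thus $b_t=a_t^{-1}\psi_t$ fixes $Q_\delta^+$ pointwise.
If $\Psi$ is the expansion of $Q_\delta^+$ onto $Q_1^+$ given by Lemma~\ref{lem:zoom}, then $\Psi b_t\Psi^{-1}$ fixes $Q_1^+$ pointwise, so $\Psi b_1\Psi^{-1}\in G(Q_1^-)$.
Since $\vp_1=R_1a_1b_1$, the same lemma yields
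\[
\ell(\vp_1)\le\ell(R_1)+\ell(a_1)+2\ell(\Psi)+\ell(\Psi b_1\Psi^{-1})\le C.\qedhere
\]
\end{proof}

\begin{remark}
Suppose that $K_1,\dots,K_m\subset\M$ are compact subsets of charts, and that every element of $\Diff(\M)$ is a product of a bounded number of elements of the groups $G(K_j)$.
This is the form in which uniform fragmentation is used in \cite[Section~4.3]{BM}.
After rescaling the charts we have $K_j\subset Q_1$, so Lemma~\ref{lem:zoom} gives finite diameter for such $\M$ as well, for all $s<1+\frac np$.
\end{remark}

The diameter is positive when the norm detects the motion of a point or a change of volume, as in \cite{MM,BBHM}:

\begin{proposition}\label{pn:positive}
If $sp>n$ or $s\ge1$, then $\diam_{s,p}\Diff(\M)>0$.
\end{proposition}

\begin{proof}
Fix a Riemannian metric on $\M$, with distance $d_\M$.
If $sp>n$, the norm controls the speed of every point, so
\begin{equation}\label{eq:point}
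d_\M(x,\vp(x))\le C\ell(\vp).
\end{equation}
If $s\ge1$, let $U$ be a small ball and put $v(t)=\Vol(\vp_t(U))$.
Then $v'=\int_{\vp_t(U)}\operatorname{div}u_t$, so $|v'|\le Cv^{1-1/p}\|u_t\|_{s,p}$ by H\"older's inequality.
Hence
\begin{equation}\label{eq:volume}
\bigl|\Vol(\vp(U))^{1/p}-\Vol(U)^{1/p}\bigr|\le C\ell(\vp).
\end{equation}
In both cases the left-hand side is positive for some $\vp$.
\end{proof}

\subsection{The vanishing case $s\le n/p$, $s<1$}\label{sec:zero}

Throughout this subsection $sp\le n$ and $s<1$.
We first recall why points have zero capacity.

\begin{lemma}\label{lem:bump}
For every $\e>0$ there are smooth functions $\xi\ge0$, supported in $Q_\e$ and equal to $1$ near the origin, with $\|\xi\|_{s,p}$ arbitrarily small.
\end{lemma}

\begin{proof}
Take any smooth $\chi\ge0$ that is supported in $Q_\e$ and equals $1$ near the origin.
These properties are shared by the functions $\chi(k\,\cdot)$, $k=1,2,\dots$, and by their finite convex combinations.
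If $sp<n$, then $\|\chi(k\,\cdot)\|_{s,p}\to0$ by \eqref{eq:scaling}.
If $sp=n$, then $p>1$.
The sequence is then bounded in the reflexive space $W^{s,p}$ and tends to $0$ in $L^p$, so it tends weakly to $0$ in $W^{s,p}$.
By Mazur's lemma it has convex combinations of arbitrarily small norm.
\end{proof}

\begin{lemma}\label{lem:compress}
Fix a chart and $r\in(0,1)$.
There are $\Gamma\in\Diff(\M)$ of arbitrarily small cost with $\Gamma([0,1]^n)\subset[0,r]^n$.
\end{lemma}

\begin{proof}
Write points as $(x,y)\in\R\times\R^{n-1}$.
It suffices to map $[0,1]\times\{y\}$ into $[0,r]\times\{y\}$, for all $y\in[0,1]^{n-1}$, at arbitrarily small cost.
Composing $n$ such maps, one for each coordinate, then gives $\Gamma$.

Let $0<\e<r$.
Sort the points of $\e\Z^{n-1}\cap[0,1]^{n-1}$ into their residue classes modulo $4\e\Z^{n-1}$.
There are at most $4^{n-1}$ classes; let $Z$ be one of them.
(If $n=1$, then $Z$ is a single point and the map $\Sigma$ below is the identity.)

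\smallskip\noindent\textbf{Step I: sweeping thin tubes.}
Take $\xi$ from Lemma~\ref{lem:bump} with $\|\xi\|_{s,p}\le\e/\#Z$, and $\delta\in(0,\e)$ such that $\xi=1$ on $Q_\delta$.
Let $\Theta$ be the flow, from $t=0$ to $t=1-r$, of
\[
v_t(x,y)=\Bigl(-\sum_{z\in Z}\xi(x-1+t,\,y-z),\ 0\Bigr).
\]
Then $\ell(\Theta)\le C\e$.
The flow preserves $y$, never increases $x$, and fixes the hyperplane $x=0$ because $\e<r$.
If $|y-z|_\infty\le\delta$ for some $z\in Z$, then $t\mapsto(1-t,y)$ is a trajectory, so $\Theta$ maps $[0,1]\times\{y\}$ onto $[0,r]\times\{y\}$.

\smallskip\noindent\textbf{Step II: widening the tubes.}
Let $V$ be as before, but in dimension $n-1$, and fix $\chi\in C_c^\infty((-1,2))$ with $\chi=1$ on $[0,1]$.
Let $\Sigma$ be the flow, from $t=\delta$ to $t=\e$, of
\[
w_t(x,y)=\Bigl(0,\ \chi(x)\sum_{z\in Z}V\Bigl(\frac{y-z}t\Bigr)\Bigr).
\]
The summands have disjoint supports.
As in Lemma~\ref{lem:zoom}, for $x\in[0,1]$ we get $\Sigma(x,y)=(x,\sigma(y))$, where
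\[
\sigma(z+\delta v)=z+\e v\qquad\text{for }z\in Z,\ |v|_\infty\le1.
\]
Moreover, $w_t$ is supported in $Q_3$ and satisfies $|w_t|\le C$ and $|Dw_t|\le C/t$.
Thus $\|w_t\|_{L^p}\le C$ and, if $s>0$,
\[
[w_t]_{s,p}^p\le C\int_{\R^n}\frac{\min(1,|h|/t)^p}{|h|^{n+sp}}\,dh\le Ct^{-sp}.
\]
Therefore $\ell(\Sigma)\le C\int_0^\e t^{-s}\,dt\le C\e^{1-s}$, however small $\delta$ is.

\smallskip\noindent\textbf{Step III: composing.}
The map $\Gamma_Z=\Sigma\Theta\Sigma^{-1}$ costs at most $C\e^{1-s}$.
It sends each $(x,y)\in[0,1]^n$ to a point $(x',y)$ with $0\le x'\le x$, and $x'\le r$ if $|y-z|_\infty\le\e$ for some $z\in Z$.
Every $y\in[0,1]^{n-1}$ meets this condition for at least one class $Z$.
The composition of all the $\Gamma_Z$ is therefore the required map, and its cost is at most $4^{n-1}C\e^{1-s}$, which tends to $0$ with $\e$.
\end{proof}

\begin{proposition}\label{pn:zero}
If $s\le\frac np$ and $s<1$, then $\diam_{s,p}\Diff(\M)=0$.
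\end{proposition}

\begin{proof}
Let $K=[0,1]^n$ in some chart, and let $\vp\in G(K)$.
With $\Gamma$ as in Lemma~\ref{lem:compress} we have $\Gamma\vp\Gamma^{-1}\in G(Q_r)$.
By \eqref{eq:conj} and Lemma~\ref{lem:zoom},
\[
\ell(\vp)\le2\ell(\Gamma)+Cr^\beta.
\]
Both terms can be made arbitrarily small, so $\ell=0$ on $G(K)$.

It remains to see that the groups $G(K)$ generate $\Diff(\M)$.
This is the elementary fragmentation lemma \cite[Lemma~2.1.8]{Ba}, whose proof we recall.
Choose a partition of unity $\chi_1,\dots,\chi_m$ with each $\chi_j$ supported in such a cube $K_j$, and put $\mu_j=\chi_1+\dots+\chi_j$ and $\mu_0=0$.
The endpoint of an isotopy $\vp_t$, $0\le t\le1$, is a product of the endpoints of the $k$ isotopies $\psi_t=\vp_{(i+t)/k}\,\vp_{i/k}^{-1}$, $0\le i<k$.
For large $k$, all the maps
\[
\psi_t^j(x)=\psi_{t\mu_j(x)}(x)
\]
are $C^1$-close to $\id$, and hence are diffeomorphisms.
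Since $\psi_t^{j}=\psi_t^{j-1}$ outside $K_j$, we have $(\psi_1^{j-1})^{-1}\psi_1^j\in G(K_j)$.
The product of these elements over $j=1,\dots,m$ is $\psi_1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The diameter of $\Diff_c(\R^n)$}\label{sec:Rn}

The same arguments recover \cite[Theorem~1.2]{BM} on the group $\Diff_c(\R^n)$ of endpoints of compactly supported isotopies.
If $sp>n$ or $s\ge1$, then \eqref{eq:point} or \eqref{eq:volume} holds on $\R^n$, where its left-hand side is unbounded, so the diameter is infinite.
Otherwise Section~\ref{sec:zero} applies, with finitely many cubes covering the support of a given isotopy, and the diameter is zero.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Ba} A.~Banyaga. \emph{The structure of classical diffeomorphism groups}. Kluwer, 1997.

\bibitem{BBHM} M.~Bauer, M.~Bruveris, P.~Harms, and P.~W. Michor. Geodesic distance for right invariant Sobolev metrics of fractional order on the diffeomorphism group. \emph{Ann. Global Anal. Geom.}, 44:5--21, 2013.

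\bibitem{BHP} M.~Bauer, P.~Harms, and S.~C. Preston. Vanishing distance phenomena and the geometric approach to SQG. \emph{Arch. Ration. Mech. Anal.}, 235:1445--1466, 2020.

\bibitem{BM} M.~Bauer and C.~Maor. Can we run to infinity? The diameter of the diffeomorphism group with respect to right-invariant Sobolev metrics. \emph{Calc. Var. Partial Differential Equations}, 60, Article 54, 2021. Numbering follows arXiv:1910.04834.

\bibitem{BW} H.~Brezis and S.~Wainger. A note on limiting cases of Sobolev embeddings and convolution inequalities. \emph{Comm. Partial Differential Equations}, 5:773--789, 1980.

\bibitem{BN} E.~Bru\`e and Q.-H. Nguyen. Sobolev estimates for solutions of the transport equation and ODE flows associated to non-Lipschitz drifts. arXiv:1905.02995.

\bibitem{BIP} D.~Burago, S.~Ivanov, and L.~Polterovich. Conjugation-invariant norms on groups of geometric origin. \emph{Adv. Stud. Pure Math.}, 52, 2008. arXiv:0710.1412.

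\bibitem{ER} Y.~Eliashberg and T.~Ratiu. The diameter of the symplectomorphism group is infinite. \emph{Invent. Math.}, 103:327--340, 1991.

\bibitem{Fi} A.~Figalli. On flows of $H^{3/2}$-vector fields on the circle. \emph{Math. Ann.}, 347:43--57, 2010.

\bibitem{JM1} R.~L. Jerrard and C.~Maor. Vanishing geodesic distance for right-invariant Sobolev metrics on diffeomorphism groups. \emph{Ann. Global Anal. Geom.}, 55, 2019. arXiv:1805.01410.

\bibitem{JM2} R.~L. Jerrard and C.~Maor. Geodesic distance for right-invariant metrics on diffeomorphism groups: critical Sobolev exponents. \emph{Ann. Global Anal. Geom.}, 56, 2019. arXiv:1901.04121.

\bibitem{Le} G.~Leoni. \emph{A first course in Sobolev spaces}. Second edition, American Mathematical Society, 2017.

\bibitem{MM} P.~W. Michor and D.~Mumford. Vanishing geodesic distance on spaces of submanifolds and diffeomorphisms. \emph{Doc. Math.}, 10:217--245, 2005.

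\bibitem{Sh} A.~I. Shnirelman. The geometry of the group of diffeomorphisms and the dynamics of an ideal incompressible fluid. \emph{Mat. Sb.}, 128(170):82--109, 1985.

\bibitem{Tr1} H.~Triebel. \emph{Theory of function spaces}. Birkh\"auser, 1983.

\bibitem{Tr2} H.~Triebel. \emph{Theory of function spaces II}. Birkh\"auser, 1992.

\bibitem{Zy} A.~Zygmund. Smooth functions. \emph{Duke Math. J.}, 12:47--76, 1945.

\end{thebibliography}
}

\end{document}
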